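\documentclass[aps,amsmath,amssymb,prl,twocolumn]{revtex4}

\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Optimally Convergent Many-Body Expansion of the Lifshitz Interaction for Arbitrary Geometry and Dielectric Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The many-body terms in the dielectric-contrast expansion of the Lifshitz interaction are shown to be the moments of a positive measure, for bodies of any shape in vacuum. This leads to a resummation that converges at every finite contrast, and to convergent upper and lower bounds on the energy. The relative error at order $N$ has an explicit bound that is independent of the shapes and separations and decays at the exponential rate $(\sqrt\epsilon-1)/(\sqrt\epsilon+1)$, where $\epsilon$ is the largest permittivity. At a given frequency, no estimate built from the same terms can improve this bound by more than a factor of 15. A convergent series with a weaker error bound is obtained for magnetic bodies in a fluid.
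\end{abstract}

\maketitle

The attraction between neutral molecules, traced by London to correlated quantum fluctuations, survives at the macroscopic scale as the force that Casimir found between ideal mirrors \cite{Casimir} and Lifshitz between dielectric half-spaces \cite{Lifshitz}. This force is not the sum of the molecular attractions, because each fluctuating dipole is screened by all the others, in a way that depends on the shapes of the bodies.

The force is now measured between curved and structured surfaces, and it affects the operation of small mechanical devices \cite{Woods}. These are often made of silicon or gold, whose permittivities are far from unity. A calculation for such a device should accept any shape, remain valid at large contrast, and come with a guarantee of its accuracy.

The last requirement is the hardest to meet. Exact determinant formulas \cite{KK,EGJK} need the scattering operator of each body, and boundary-element methods \cite{Reid} need a mesh whose error must be assessed in each case. Golestanian expanded the energy in the dielectric contrast, and obtained explicit many-body integrals for any geometry \cite{G05}; related expansions appear in Refs.~\cite{Born}. His comparison with parallel plates indicated convergence only for $\epsilon\lesssim2$. A Clausius-Mossotti resummation extends the range, but it too was found to diverge at large contrast \cite{G09}. The most general expansion we know of is the surface scattering series of Emig and Bimonte \cite{EB}, which extends that of Balian and Duplantier for ideal conductors \cite{BD}. It performs well in examples. Its convergence, however, was established for low and high frequencies and for perfect conductors, and was left as an expectation in the general case \cite{BE}. To our knowledge, none of these expansions has an error bound that holds for all shapes at large contrast.

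Here we obtain such a bound, and show that it is optimal up to a numerical factor. Once the self-energies are removed, the integrals of Ref.~\cite{G05} turn out to be the moments of a positive measure. Reweighting the first $N$ of them gives the interaction to a relative accuracy that depends only on $N$ and the largest permittivity [Eq.~(\ref{main})]. We then construct pairs of configurations that share these integrals but differ in energy, which shows that no other use of the integrals can do much better [Eq.~(\ref{lower})]. The approach follows the spectral theory of composites \cite{BM,Milton}. Spectral representations have been used before for nonretarded dispersion forces \cite{Noguez}. The ingredient that we add is positivity, which holds with full retardation and comes from Koplienko's second-order trace formula \cite{Kop,GPS}.

We consider finitely many bounded bodies in vacuum, separated by nonzero gaps. Their boundaries need not be smooth. At imaginary frequency $\zeta=c\kappa$, the susceptibility is a real symmetric tensor, which we write as
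\begin{equation}
\delta\epsilon(i\zeta,{\bf r})=\chi\,w({\bf r}),\qquad 0\le w\le1 .
\end{equation}
Thus $\epsilon\equiv1+\chi$ is the largest permittivity at that frequency, and the bodies may be dissimilar, inhomogeneous and anisotropic. For bodies of a single isotropic material, $w=1$. The vacuum kernel is
\begin{equation}
G_{ij}({\bf q})=\frac{\kappa^2\delta_{ij}+q_iq_j}{\kappa^2+q^2}.
\end{equation}
Its eigenvalues are $1$ and $\kappa^2/(\kappa^2+q^2)$. Hence the operator $K=w^{1/2}Gw^{1/2}$, acting on square-integrable vector fields in the bodies, is self-adjoint with $0\le K\le1$. We split it as $K=K_0+V$, where $K_0$ consists of the blocks that connect each body to itself. Then $0\le K_0\le1$ as well. Between different bodies, $G({\bf r}-{\bf r}')$ coincides with a smooth kernel of compact support, so $V$ is trace class. Since $V$ has no diagonal blocks,
\begin{equation}
\tr[h(K_0)V]=0\label{zero}
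\end{equation}
for every bounded function $h$.

Subtracting the self-energies from the functional determinant of Ref.~\cite{G05} leaves the interaction energy \cite{KK}
\begin{equation}
E=\hbar\int_0^\infty\frac{d\zeta}{2\pi}\,F,\quad
F=\ln\det\frac{1+\chi K}{1+\chi K_0}.\label{EF}
\end{equation}
The ratio differs from the identity by a trace-class operator, so no cutoff is needed. For $|\chi|<1$ the contrast expansion reads
\begin{equation}
F=\sum_{n\ge2}\frac{(-1)^{n-1}}{n}\chi^na_n,\quad a_n=\tr(K^n-K_0^n).\label{Born}
\end{equation}
Here $a_n$ is the integral of a closed chain of $n$ kernels $G$ and $n$ factors $w$, over all sets of $n$ points that do not lie in a single body.

To find the structure of these coefficients, let $K_t=K_0+tV$ for $0\le t\le1$. This is a convex combination of $K_0$ and $K$, so its spectral projections $\Pi_t$ are supported in $[0,1]$. For a polynomial $P$, put $\phi(t)=\tr[P(K_t)-P(K_0)]$. Then $\phi'(t)=\tr[P'(K_t)V]$, and $\phi'(0)=0$ by Eq.~(\ref{zero}). Differentiating again, one monomial at a time, gives
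\begin{equation}
\phi''(t)=\int\frac{P'(x)-P'(y)}{x-y}\,d\nu_t(x,y),
\end{equation}
where $d\nu_t=\tr[V\Pi_t(dx)V\Pi_t(dy)]$. This measure is positive, because it equals $\|\Pi_t(dx)V\Pi_t(dy)\|_2^2$, with $\|\cdot\|_2$ the Hilbert-Schmidt norm. The difference quotient is $\int_0^1P''(sx+(1-s)y)\,ds$, and $\phi(1)=\int_0^1(1-t)\phi''(t)\,dt$. Therefore
\begin{equation}
\tr[P(K)-P(K_0)]=\int_0^1P''(\lambda)\,d\sigma(\lambda),\label{trace}
\end{equation}
where $\sigma$ is the image of the positive measure $(1-t)\,dt\,ds\,d\nu_t$ under $\lambda=sx+(1-s)y$. This is Koplienko's formula, with its first-order term removed by Eq.~(\ref{zero}). For trace-class $V$ the measure has an integrable density (Ref.~\cite{GPS}, Theorem 2.4). Taking $P=\lambda^{j+2}$, we find its moments
\begin{equation}
m_j\equiv\int\lambda^j d\sigma=\frac{a_{j+2}}{(j+1)(j+2)},\quad m_0=\tfrac12\|V\|_2^2 .\label{moments}
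\end{equation}
The series (\ref{Born}) can now be summed, with the result
\begin{equation}
F=-\chi^2\int_0^1g(\lambda)\,d\sigma(\lambda),\quad g(\lambda)=\frac1{(1+\chi\lambda)^2}.\label{rep}
\end{equation}
At fixed $w$, both sides are analytic in $\chi$ off the ray $(-\infty,-1]$, since $1+\chi K$ and $1+\chi K_0$ are invertible there. Equation~(\ref{rep}) thus holds for all $\chi>0$. The measure does not depend on $\chi$, and $\lambda$ plays the role of a depolarization factor.

A convergent replacement for Eq.~(\ref{Born}) follows at once. Define
\begin{equation}
\rho=e^{-\theta}=\frac{\sqrt\epsilon-1}{\sqrt\epsilon+1},\quad b=\tanh\theta=\frac{2\sqrt\epsilon}{\epsilon+1}.
\end{equation}
The variable $\rho$ is the reflection amplitude at normal incidence, and is also used to accelerate expansions for composites \cite{Milton,EM}. With $x=1-2\lambda$, we have $1+\chi\lambda=(1-2\rho x+\rho^2)/(1-\rho)^2$. The Chebyshev polynomials obey $\ln(1-2\rho x+\rho^2)=-2\sum_{n\ge1}\rho^nT_n(x)/n$. This series can be differentiated twice on $[-1,1]$, where $|T_n''|\le n^4/3$. Since $-\chi^2g=\partial_\lambda^2\ln(1+\chi\lambda)$, Eqs.~(\ref{trace}) and (\ref{rep}) give
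\begin{equation}
F=-\sum_{n\ge2}\frac{2\rho^n}{n}\tr\left[T_n(1-2K)-T_n(1-2K_0)\right].\label{series}
\end{equation}
The $n$th term is a combination of $a_2,\dots,a_n$, and is at most $\frac83m_0n^3\rho^n$ in magnitude. The series therefore converges for every geometry and every finite $\epsilon$.

If only $a_2,\dots,a_N$ are available, one can do better than to truncate Eq.~(\ref{series}). For an integer $0\le M<N$, consider
\begin{equation}
Q(x)=\frac{N\sinh N\theta\;T_M(x)-M\sinh M\theta\;T_N(x)}{N\sinh N\theta\cosh M\theta-M\sinh M\theta\cosh N\theta}.\label{Q}
\end{equation}
The pole $\lambda=-1/\chi$ of $g$ lies at $x=\cosh\theta$. The identity $T_n(\cosh\theta)=\cosh n\theta$ shows that $Q=1$ and $Q'=0$ at that point. Hence
\begin{equation}
p(\lambda)=[1-Q(1-2\lambda)]\,g(\lambda)=\sum_{j=0}^{N-2}p_j\lambda^j
\end{equation}
is a polynomial. We define the resummation of order $N$ by
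\begin{equation}
F_N=-\chi^2\int p\,d\sigma=-\chi^2\sum_{n=2}^N\frac{p_{n-2}}{n(n-1)}\,a_n .\label{FN}
\end{equation}
Its weights depend only on $\epsilon$, $N$ and $M$. The error is $F-F_N=-\chi^2\int Qg\,d\sigma$, and because $g\,d\sigma$ is positive,
\begin{equation}
|F-F_N|\le\Delta_N|F|,\qquad\Delta_N=\max_{|x|\le1}|Q(x)|.\label{rel}
\end{equation}

It remains to choose $M$. With $k=N-M$, the denominator in Eq.~(\ref{Q}) equals $k\sinh N\theta\cosh M\theta+M\sinh k\theta$, which is at least $\frac k2\rho^{-M}\sinh N\theta$. The numerator is at most $(N+M\rho^k)\sinh N\theta$ in magnitude, since $\sinh M\theta\le\rho^k\sinh N\theta$. Thus
\begin{equation}
\Delta_N\le\frac{2N}{k}\,(1+\rho^{-k})\,\rho^N .
\end{equation}
When $N\theta\ge1$ we take $k=\lceil1/\theta\rceil$. Then $1+\rho^{-k}\le(1+e)/\rho$ and $1/k\le\min(1,\theta)\le b/\tanh1$. As $2(1+e)/\tanh1<10$, this gives $\Delta_N\le10\,bN\rho^{N-1}$. When $N\theta<1$ we take $M=0$, so that $\Delta_N=1<e\rho^{N-1}$. In both cases,
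\begin{equation}
\frac{|F-F_N|}{|F|}\le10\,\gamma_{N-1},\qquad\gamma_n\equiv(1+bn)\,\rho^n .\label{main}
\end{equation}
This is our main result. It holds for all shapes, however narrow the gaps are.

Differentiation shows that $\gamma_n$ decreases with $n$ from $\gamma_0=1$, and increases with $\epsilon$. Since $F\le0$ at every frequency, Eq.~(\ref{main}) can be integrated. For insulators, $E$ is finite, because $|F|\le\chi^2m_0$ and $m_0$ decays exponentially with $\kappa$. The energy then obeys the same relative bound, with $\epsilon$ replaced by its maximum over frequency. For Drude or plasma metals, $\epsilon$ is unbounded as $\zeta\to0$. The integral of $F_N$ still tends to $E$ whenever $E$ is finite, by dominated convergence, although we claim no uniform rate in that case.

Forces and torques converge at the same rate. Let $X$ parametrize a rigid motion of one body. In coordinates attached to the bodies, $K_0$ is independent of $X$. Choose $P$ with $P''=-\chi^2p$, and put $h=\chi/(1+\chi\lambda)-P'$. Then
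\begin{equation}
\partial_X(F-F_N)=\tr\{[h(K)-h(K_0)]\,\partial_XV\},
\end{equation}
where the term with $h(K_0)$ vanishes as in Eq.~(\ref{zero}). The Birman-Solomyak inequality states that $\|h(K)-h(K_0)\|_2\le\max|h'|\,\|V\|_2$ (Ref.~\cite{GPS}, Theorem 4.1). Since $h'=-\chi^2Qg$, we obtain
\begin{equation}
|\partial_X(F-F_N)|\le10\,\gamma_{N-1}\,\chi^2\|V\|_2\|\partial_XV\|_2 .
\end{equation}
The two norms are pair integrals of elementary kernels.

For a given geometry, the classical quadrature bounds \cite{GM} give a tighter enclosure. For $N=2\ell+1$, the moments $m_0,\dots,m_{2\ell-1}$ determine the $\ell$-point Gauss rule $\sigma_{\rm G}$, and the $(\ell+1)$-point Lobatto rule $\sigma_{\rm L}$, which has nodes at $0$ and $1$. Both are positive measures that reproduce these moments. Interpolate $g$ at the nodes of either rule, matching $g'$ as well at the interior nodes $\lambda_i$. The remainder is an intermediate value of $g^{(2\ell)}/(2\ell)!>0$, multiplied by $\prod_i(\lambda-\lambda_i)^2\ge0$ for the Gauss rule and by $\lambda(\lambda-1)\prod_i(\lambda-\lambda_i)^2\le0$ for the Lobatto rule. Integrating against $\sigma$ gives
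\begin{equation}
\chi^2\int g\,d\sigma_{\rm G}\le|F|\le\chi^2\int g\,d\sigma_{\rm L}.\label{bracket}
\end{equation}
Equation~(\ref{rel}) applies to $\sigma_{\rm G}$ and $\sigma_{\rm L}$ with the same $F_N$. Once $\Delta_N<1$, the ratio of the two bounds is therefore at most $(1+\Delta_N)/(1-\Delta_N)$.

The lower bound also reaches the perfect-conductor limit $\chi\to\infty$, in which $|F|$ increases to $\int\lambda^{-2}d\sigma$. By Eq.~(\ref{bracket}), $\int\lambda^{-2}d\sigma_{\rm G}$ does not exceed this value. It does exceed $\chi^2\int g\,d\sigma_{\rm G}$, which tends to $|F(\chi)|$ as $\ell\to\infty$, for every finite $\chi$. Hence $\int\lambda^{-2}d\sigma_{\rm G}\to\int\lambda^{-2}d\sigma$.

As a check, consider two identical half-spaces a distance $H$ apart, at $\zeta=0$. With $r=(\epsilon-1)/(\epsilon+1)$, the Lifshitz formula gives, per unit area,
\begin{equation}
F=\int\frac{d^2q}{(2\pi)^2}\ln(1-r^2e^{-2qH})=-\frac{{\rm Li}_3(r^2)}{8\pi H^2}.
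\end{equation}
The integrand is the second difference of $\ln(1+\chi\lambda)$ at $\lambda=\frac12$, with step $\frac12e^{-qH}$. This yields Eq.~(\ref{rep}) directly, with
\begin{equation}
\frac{d\sigma}{d\lambda}=\frac{1-e^{-y}(1+y+y^2/2)}{4\pi H^2},\quad y=-\ln|1-2\lambda| ,
\end{equation}
which is positive throughout $(0,1)$. Here $m_0=1/(32\pi H^2)$, the odd moments of $x$ vanish, and the mean of $x^2$ is $1/24$. At fifth order, Eq.~(\ref{bracket}) becomes
\begin{equation}
\frac{1+r^2/24}{(1-r^2/24)^2}\le\frac{{\rm Li}_3(r^2)}{r^2}\le\frac{23}{24}+\frac{1+r^2}{24(1-r^2)^2}.
\end{equation}
For $\epsilon=5$ the three members are $1.057$, $1.065$ and $1.153$. For $\epsilon=\infty$ the lower bound is $600/529$, within $6\%$ of the exact value.

We can also locate where the earlier series fail. For $w=1$, expanding Eq.~(\ref{rep}) in $\alpha=\chi/(1+\lambda_0\chi)$ gives
\begin{equation}
F=-\alpha^2\sum_{j\ge0}(j+1)(-\alpha)^j\int(\lambda-\lambda_0)^j\,d\sigma .\label{alpha}
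\end{equation}
The choice $\lambda_0=0$ is the series of Ref.~\cite{G05}, and $\lambda_0=\frac13$ is the Clausius-Mossotti series of Ref.~\cite{G09}. Both converge in every geometry when $\alpha(1-\lambda_0)<1$, that is, for $\epsilon<2$ and $\epsilon<4$ respectively. Above these values the even terms grow without bound for the plates, whose measure extends to $\lambda=1$. The two thresholds are therefore sharp. The second corresponds to $\alpha=3/2$, somewhat below the value $\alpha\approx2$ suggested by low orders \cite{G09}.

Let us now show that Eq.~(\ref{main}) cannot be substantially improved. Fix $\zeta$, $\chi$ and $N$, and let $\Phi(a_2,\dots,a_N)$ be any estimate of $F$, linear or not. We claim that
\begin{equation}
\sup\frac{|F-\Phi|}{|F|}\ge\frac23\,\gamma_{N-1},\label{lower}
\end{equation}
where the supremum is over two-body configurations. If only homogeneous isotropic bodies are allowed, the same holds for odd $N$ with $\frac29$ in place of $\frac23$.

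We first identify measures that real bodies can approximate. Take finitely many pairs of spheroids, at fixed distinct locations. Pair $i$ consists of two identical spheroids on a common symmetry axis along $z$, with centers a distance $R$ apart. Each has volume $v\sqrt{u_i}$ and axial depolarization factor $L_i$, which can take any value in $(0,1)$. The transverse factors are $(1-L_i)/2$. The lower spheroids together form one body, and the upper ones the other. Let $w=1$ and $v\to0$.

Every coupling between distinct spheroids is then $O(v)$. To order $v^2$, $a_n$ comes from the $n(n-1)/2$ products that contain exactly two factors $V$, with each factor $K_0$ acting within one spheroid. The kernel of $V$ becomes constant over each spheroid, so only uniform polarizations enter. Rescaling a spheroid to unit volume sends $\kappa$ to zero, and $G$ converges strongly to its static form. For the static kernel, a uniform polarization along a principal axis is an eigenvector, and its eigenvalue is the depolarization factor. Pair $i$ thus contributes
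\begin{equation}
v^2u_i\left[G_\parallel^2L_i^j+2G_\perp^2\left(\frac{1-L_i}2\right)^j\right]+o(v^2)
\end{equation}
to $m_j$. Here $G_\parallel=-2(1+\kappa R)e^{-\kappa R}/4\pi R^3$ and $G_\perp=(1+\kappa R+\kappa^2R^2)e^{-\kappa R}/4\pi R^3$ are the eigenvalues of $G({\bf R})$. We next let $R\to0$, which makes the couplings between different pairs negligible. All normalized moments converge, so that, weakly,
\begin{equation}
\frac{\sigma}{v^2G_\perp^2}\to\sum_iu_i\left[4\,\delta_{L_i}+2\,\delta_{(1-L_i)/2}\right],\label{limit}
\end{equation}
where $\delta_L$ is a unit mass at $L$. For the uniaxial material $w=\hat z\hat z$, the second term is absent. In that case every positive measure on $[0,1]$ is a limit of rescaled physical ones.

Now put $n=N-1$ and $x=\cos\varphi$. Let $\tau_+$ assign mass $1/n$ to each of the angles $\varphi=2\pi i/n$, and $\tau_-$ to each of the angles $\varphi=(2i+1)\pi/n$, for $0\le i<n$. Both measures annihilate $T_1,\dots,T_{n-1}$, so they share the moments of order $0,\dots,N-2$. Squaring the Fourier series of the Poisson kernel gives $g=C[1+2\sum_{l\ge1}\gamma_l\cos l\varphi]$, with $C>0$. Hence
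\begin{equation}
I_\pm\equiv\int g\,d\tau_\pm=C\Big[1+2\sum_{l\ge1}(\pm1)^l\gamma_{ln}\Big].\label{Ipm}
\end{equation}
Let $S_{\rm o}$ and $S_{\rm e}$ be the sums of $\gamma_{ln}$ over odd and even $l\ge1$. Since $\gamma_l$ decreases, $S_{\rm e}\le S_{\rm o}$, and
\begin{equation}
\frac{I_+-I_-}{I_++I_-}=\frac{2S_{\rm o}}{1+2S_{\rm e}}\ge\frac{2\gamma_n}{1+2\gamma_n}\ge\frac23\gamma_n .\label{gap}
\end{equation}
A single number must miss one of $I_\pm$ by at least this relative amount.

For isotropic bodies, Eq.~(\ref{limit}) produces $4\tau_\pm$ plus twice its image under $\lambda\to(1-\lambda)/2$, and the moments still agree. For even $n$, both $\tau_\pm$ are symmetric under $\lambda\to1-\lambda$. Thus $I_\pm$ is replaced by $4I_\pm+2J_\pm$, where $J_\pm=\int g(\lambda/2)\,d\tau_\pm$. Equation~(\ref{Ipm}) with $\chi/2$ in place of $\chi$ shows that $J_+\ge J_-$. Also $g(\lambda/2)\le4g(\lambda)$, so $J_\pm\le4I_\pm$. The ratio in Eq.~(\ref{gap}) is therefore reduced by at most a factor of 3.

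Finally, the coefficients can be made exactly equal before the limits are taken. Add $N-1$ further pairs to both configurations, with distinct values of $L$ and a small weight $u_0$. In the second configuration, let these weights vary in $[u_0/2,3u_0/2]$. The limiting moments of order $0,\dots,N-2$ are an invertible affine function of the weights. Indeed, the matrix is of Vandermonde type, multiplied in the isotropic case by a triangular matrix with diagonal entries $4+2(-\frac12)^j\ne0$. The actual normalized moments are continuous in the weights, and converge uniformly to this affine function. Close enough to the limit, Brouwer's fixed-point theorem thus provides weights for which the two configurations have identical $a_2,\dots,a_N$, and hence the same $\Phi$. Letting $u_0\to0$ proves Eq.~(\ref{lower}) and its isotropic version.

Positivity also gives information on pairwise summation, whose error has been studied in particular geometries \cite{G05,Bitbol}. Let $E^{(n)}$ be the frequency integral of the $n$th term of Eq.~(\ref{Born}). By Eq.~(\ref{moments}), these terms alternate in sign in every geometry. In particular the three-body term $E^{(3)}$, with the contact part of $G$ included, always raises the energy. The function $(1+y)^{-2}$ is convex and at most 1 for $y\ge0$. Applying Jensen's inequality to $y=\chi\lambda$, with weight $\chi^2d\sigma\,d\zeta$, gives
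\begin{equation}
\frac{|E^{(2)}|}{\left(1+E^{(3)}/2|E^{(2)}|\right)^2}\le|E|\le|E^{(2)}| .
\end{equation}
For $w=1$, pairwise summation with Clausius-Mossotti polarizabilities is the first term of Eq.~(\ref{alpha}) with $\lambda_0=\frac13$. Since $\epsilon^{-2}\le g\le1$,
\begin{equation}
\left(\frac{\epsilon+2}{3\epsilon}\right)^2\le\frac{F}{F_{\rm PWS}}\le\left(\frac{\epsilon+2}{3}\right)^2 .
\end{equation}
This approximation therefore never overestimates the interaction by more than a factor of 9. It can underestimate it by a factor of order $\epsilon^2$, as Eq.~(\ref{limit}) shows for needles.

For magnetic bodies, or bodies in a fluid, the energy can have either sign, and Eq.~(\ref{rep}) fails in general. A convergent expansion still exists. It rests on the contraction used to solve Maxwell's equations iteratively \cite{contraction}. Let the background have constants $\epsilon_b$ and $\mu_b$, and set $\kappa=\zeta\sqrt{\epsilon_b\mu_b}/c$. Assume that the $6\times6$ matrix $\Lambda({\bf r})={\rm diag}(\epsilon/\epsilon_b,\mu/\mu_b)$ is symmetric and lies between two positive constants. The Maxwell operator on the rescaled fields $({\bf E},{\bf H})$ is $\kappa\Lambda+{\cal C}$, where ${\cal C}({\bf E},{\bf H})=(-\nabla\times{\bf H},\nabla\times{\bf E})$ is skew-adjoint. Hence $U=(\kappa-{\cal C})(\kappa+{\cal C})^{-1}$ is unitary, and
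\begin{equation}
(\kappa\Lambda+{\cal C})(\kappa+{\cal C})^{-1}=\tfrac12(\Lambda+1)(1+{\cal R}U),
\end{equation}
where ${\cal R}=(\Lambda+1)^{-1}(\Lambda-1)$ has norm less than 1. The local factor cancels against the self-energies. Let $S=S_0+W$ be the restriction of $U$ to the bodies, split into its diagonal and off-diagonal blocks. Both $S$ and $S_0$ have norm at most 1, so
\begin{equation}
F=\sum_{n\ge2}\frac{(-1)^{n-1}}n\tr\left[({\cal R}S)^n-({\cal R}S_0)^n\right].\label{mag}
\end{equation}
Along the path $S_0+tW$, the trace again has zero first derivative at $t=0$. Its second derivative is a sum of $n(n-1)$ traces, each at most $\|{\cal R}\|^n\|W\|_2^2$ in magnitude. The $n$th term of Eq.~(\ref{mag}) is therefore bounded by $\frac12(n-1)\|{\cal R}\|^n\|W\|_2^2$. This is an absolute bound, for which we make no claim of optimality. All the estimates above hold frequency by frequency, so at nonzero temperature they apply to each Matsubara term with finite response functions.

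In conclusion, the many-body integrals of the contrast expansion determine the Lifshitz interaction at any contrast, even where the original series diverges. For nonmagnetic bodies in vacuum, the best relative accuracy that the first $N$ orders can guarantee at a given frequency lies between $\frac23\gamma_{N-1}$ and $10\gamma_{N-1}$, and the explicit formula (\ref{FN}) attains the latter bound. The order required for a given accuracy thus grows as $\sqrt\epsilon$, whatever the shapes. These statements concern the truncation error only. The volume integrals must still be evaluated, and for good metals a surface expansion may well be cheaper. Whether such an expansion admits a comparable guarantee is not settled here.

\end{document}
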